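\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\rrn}{\mathbb R^{n+1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}
\newcommand{\bp}{\bar p}
\newcommand{\bxi}{\bar\xi}
\newcommand{\bzeta}{\bar\zeta}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

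\title[The two-phase theorem for caloric measure]{A short proof of the two-phase theorem for caloric measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the caloric measures of two disjoint open sets in $\rrn$ are mutually absolutely continuous on a set $E$ of positive measure. Under regularity and capacity hypotheses, Mourgoglou and Puliatti proved that the tangent measures are flat at almost every point of $E$ and that the restrictions to $E$ have parabolic dimension $n+1$. They also showed that the boundaries are asymptotically flat at these points if a capacity density condition holds. We give a short proof of this theorem, based on interior estimates for the heat equation and differentiation of measures. The first two conclusions are obtained for arbitrary open sets, and so is the caloric version of Tsirelson's theorem on triple points.
\end{abstract}

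\maketitle
\tableofcontents

\section{Introduction}

Two-phase problems ask what can be said about the common boundary of two disjoint domains when their harmonic, or caloric, measures have the same null sets. This paper concerns the heat equation in space-time domains.

For the Laplacian, the case of simply connected planar domains goes back to Bishop, Carleson, Garnett, and Jones \cite{BCGJ89}. Kenig, Preiss, and Toro \cite{KPT09} treated two-sided NTA domains in higher dimensions. Using the blow-up analysis of \cite{KT06} and Preiss's tangent measures \cite{Pr87}, they proved flatness and codimension one on the set of mutual absolute continuity. Azzam, Mourgoglou, Tolsa, and Volberg \cite{AMT17, AMTV19} removed the hypotheses on the domains and obtained rectifiability; see \cite{AM19} for elliptic operators.

For the heat equation, Nystr\"om \cite{Nys06} studied a two-phase problem in Reifenberg flat domains. The analogue of \cite{KPT09} in rough time-varying domains is due to Mourgoglou and Puliatti \cite[Theorem I]{MP21}. Their proof, the only one we know, passes through capacitary boundary estimates, a compactness theorem built on optimal transport, the structure of nodal sets, unique continuation, and a connectedness theorem for cones of caloric polynomial measures. We give a proof that uses none of these.

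\medskip

Points of $\rrn$, $n\ge1$, are written $\bx=(x,t)$, and $\bxi=(\xi,\tau)$. Distances, the Hausdorff measures $\mathcal H^s_p$, and the dimension $\dim_{\mathcal H_p}$ refer to the norm $\|\bx\|=\max\{|x|,|t|^{1/2}\}$. Its open balls are the cylinders $C_r(\bx)$, and $C_r=C_r(\bar0)$. Let
\[
T_{\bxi,r}(x,t)=\Bigl(\frac{x-\xi}{r},\frac{t-\tau}{r^2}\Bigr),
\]
and let $T_{\bxi,r}[\mu]$ be the image of a measure $\mu$ under this map. The set $\Tan(\mu,\bxi)$ consists of the non-zero Radon measures that are weak limits of $c_jT_{\bxi,r_j}[\mu]$ for some $c_j>0$ and $r_j\to0$. The dimension of $\mu$ is the infimum of $\dim_{\mathcal H_p}Z$ over the sets $Z$ of full measure.

For a unit vector $e\in\R^n$ put $V_e=e^\perp\times\R$. Let $\mathscr F_\Sigma$ be the family of these planes, and let $\mathscr F=\{c\,\mathcal H_p^{n+1}|_V: c>0,\ V\in\mathscr F_\Sigma\}$. The bilateral flatness of a set $A$ is measured by
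\[
\Theta^{\mathscr F_\Sigma}_A(\bxi,r)=\frac1r\inf_{V\in\mathscr F_\Sigma}\max\Bigl\{\sup_{\bx\in A\cap C_r(\bxi)}\dist(\bx,\bxi+V),\ \sup_{\bx\in(\bxi+V)\cap C_r(\bxi)}\dist(\bx,A)\Bigr\}.
\]

Let $\Gamma$ be the heat kernel, extended by zero for $t\le0$. The thermal capacity of a compact set $K$ is
\[
\Capa(K)=\sup\{\nu(K):\nu\ge0,\ \supp\nu\subset K,\ \Gamma*\nu\le1\},
\]
and the adjoint heat balls are $E^*(\bxi;\rho)=\{\bx:\Gamma(\bx-\bxi)>(4\pi\rho)^{-n/2}\}$. Given an open set $\Omega$, let $T_{\min}$ and $T_{\max}$ be the infimum and supremum of $t$ on $\Omega$.

\begin{definition}\label{def:cdc}
$\Omega$ satisfies the \emph{time-forwards capacity density condition} (TFCDC) if there is $c>0$ such that
\[
\Capa\bigl(\overline{E^*(\bxi;r^2)}\setminus\Omega\bigr)\ge c\,r^n
\]
whenever $\bxi=(\xi,\tau)\in\partial\Omega$, $T_{\min}<\tau<T_{\max}$, and $0<r<\sqrt{(T_{\max}-\tau)/2}$.
\end{definition}

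In \cite{MP21} this inequality is imposed on the whole quasi-lateral boundary, which contains all the points just listed.

\begin{main}\label{thm:I}
Let $\Omega^+,\Omega^-\subset\rrn$ be disjoint open sets, with caloric measures $\omega^\pm$ and poles $\bp_\pm\in\Omega^\pm$. Let $E\subset\rrn$ be a Borel set with $\omega^+(E)>0$ and $\omega^+|_E\ll\omega^-|_E\ll\omega^+|_E$. Then
\[
\varnothing\ne\Tan(\omega^\pm,\bxi)\subset\mathscr F\quad\text{for $\omega^+$-a.e. }\bxi\in E,\qquad\text{and}\qquad\dim_{\mathcal H_p}\omega^\pm|_E=n+1.
\]
If both $\Omega^+$ and $\Omega^-$ satisfy the TFCDC, then also
\[
\lim_{r\to0}\Theta^{\mathscr F_\Sigma}_{\partial\Omega^\pm}(\bxi,r)=0\quad\text{for $\omega^+$-a.e. }\bxi\in E.
\]
\end{main}

This contains \cite[Theorem I]{MP21}. There the domains are also assumed to be quasi-regular for the heat equation and regular for its adjoint, $E$ lies in the relative interior of the adjoint parabolic boundaries, and a joint time-backwards capacity porosity condition holds on $E$. Whether the last assumption can be dropped was left open in \cite{MP21}.

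The same proof gives the caloric version of Tsirelson's theorem \cite{Ts97}. For quasi-regular sets this is \cite[Theorem II]{MP21}, proved there by the method of Tolsa and Volberg \cite{TV18}.

\begin{main}\label{thm:II}
If the caloric measures of three pairwise disjoint open sets are mutually absolutely continuous on a Borel set $E\subset\rrn$, then all three vanish on $E$.
\end{main}

We do not consider Theorems III and IV of \cite{MP21}, which concern VMO conditions on $d\omega^-/d\omega^+$.

\subsection*{Discussion of the proofs}
Let $u^\pm$ be the Green functions, and let $\lambda$ be the value of $d\omega^+/d\omega^-$ at a typical point $\bxi\in E$. We work with $v=u^+-\lambda u^-$. The adjoint heat operator sends $v$ to $\omega^+-\lambda\omega^-$, which is negligible near $\bxi$ in comparison with $\omega^+$. It sends the positive part of $v$ to $\omega^+$, so $\omega^+$ is controlled by the oscillation of $v$. Thus $v$ solves the adjoint heat equation up to an error that is small \emph{relative to its own oscillation}; see \eqref{eq:key}. We therefore normalize blow-ups by the size of $v$ and not by the mass of $\omega^+$. This removes the need to bound Green functions by caloric measure, which is where the capacity porosity condition enters in \cite{MP21}.

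There are then three steps. Along suitable scales, $v$ blows up to a polynomial that changes sign (Lemma \ref{lem:poly}). If $v$ is nearly affine at one small scale, it is asymptotically linear at all smaller ones (Lemma \ref{lem:iter}). Finally, near a regular zero of the polynomial we find such a scale, centered at a point of any prescribed set of positive measure (Proposition \ref{prop:ae}).

Several ideas are borrowed. The weighted difference of Green functions appears in \cite{KT06, KPT09}, and Engelstein \cite{Eng16} studies it at finite scales. The plan of finding one flat blow-up and then excluding all others is that of \cite{KPT09}. Lemma \ref{lem:iter} is an iteration in the manner of Campanato \cite{Cam66}; for zero sets of harmonic polynomials, the persistence of flatness is due to Badger \cite{Bad13}. The density argument in Proposition \ref{prop:ae} is the one behind Preiss's theorem on tangents of tangent measures \cite{Pr87}. In Lemma \ref{lem:poly}, the scales are chosen as in the classical construction of P\'olya peaks, and the volume bound for the two phases has an elliptic counterpart in \cite{TV18, AMTV19}. No result from these papers or from \cite{MP21} is used.

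\section{Preliminaries and notation}\label{sec:prelim}

We write $H=\Delta-\partial_t$ and $H^*=\Delta+\partial_t$, so that $-H\Gamma$ is the Dirac mass at $\bar0$. Equations are understood in distributions, and $\nabla$ is the spatial gradient. Solutions of $Hw=0$ and $H^*w=0$ are smooth, and are called caloric and adjoint caloric. An \emph{affine function} always means $a+b\cdot x$; it is annihilated by $H$ and $H^*$. We write $w_\pm=\max\{\pm w,0\}$, and $|A|$ for Lebesgue measure. Constants implicit in $\lesssim$ depend only on $n$, unless indicated. Non-negative measures that converge as distributions converge weakly, and we use this without comment.

We need two standard facts.

\subsection*{Caloric measure}
Let $\Omega$ be open and $\bp\in\Omega$. The caloric measure $\omega$ is the probability measure on $\partial\Omega\cup\{\infty\}$ that represents the value at $\bp$ of the Perron--Wiener--Brelot solution with continuous data \cite[Chapter 8]{Wat12}. We discard any mass at $\infty$. Let $C_0$ be the space of continuous functions on $\rrn$ that vanish at infinity. By the definition of the lower Perron class,
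\begin{equation}\label{eq:perron}
w(\bp)\le\int g\,d\omega\quad\text{if $g\in C_0$, $w$ is a subtemperature in $\Omega$, and $w\le g$ in $\Omega$.}
\end{equation}

\subsection*{Differentiation of measures}
The Besicovitch covering theorem holds for parabolic balls \cite{It18}. Hence so does the differentiation theorem \cite[Chapter 2]{Mat95}: if $\mu,\nu$ are Radon measures and $\nu=f\mu+\nu_s$ is the Lebesgue decomposition, then for $\mu$-a.e. $\bxi$,
\begin{equation}\label{eq:diff}
|\nu-f(\bxi)\mu|(C_r(\bxi))=o\bigl(\mu(C_r(\bxi))\bigr)\quad\text{as }r\to0.
\end{equation}

\section{Heat potential theory and PDE estimates}

\begin{lemma}\label{lem:green}
Let $\omega$ be the caloric measure of an open set $\Omega$ with pole $\bp$, and define the Green function by
\[
u(\by)=\Gamma(\bp-\by)-\int\Gamma(\bz-\by)\,d\omega(\bz).
\]
Then $u\in L^1_{\loc}(\rrn)$ and $H^*u=\omega$ in $\rrn\setminus\{\bp\}$. Moreover, $u\ge0$ a.e., and $u=0$ a.e. outside $\Omega$.
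\end{lemma}

\begin{proof}
The first two assertions hold because $\Gamma$ is a locally integrable fundamental solution and $\omega$ is finite. If $f$ is bounded with compact support, then $\Gamma*f\in C_0$, and Fubini's theorem gives
\begin{equation}\label{eq:dual}
\int uf=(\Gamma*f)(\bp)-\int\Gamma*f\,d\omega.
\end{equation}
If $f\ge0$, then $-\Gamma*f$ is a subtemperature, so the right side is non-negative by \eqref{eq:perron}. If $f=0$ in $\Omega$, then $\pm\Gamma*f$ are caloric in $\Omega$, so the right side vanishes.
\end{proof}

Testing against a cut-off function shows that, if $H^*w=\mu\ge0$ in $C_r$, then
\begin{equation}\label{eq:test}
\mu(C_{r/2})\lesssim r^{-2}\int_{C_r}|w-a|\quad\text{for every }a\in\R.
\end{equation}
The other interior estimates we need come from a single representation formula.

\begin{lemma}\label{lem:approx}
Let $w\in L^1(C_r)$, and suppose that $\sigma=H^*w$ is a signed Radon measure in $C_r$. There is a smooth function $g$ on $C_{r/4}$ such that:
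\begin{enumerate}[\upshape(a)]
\item $|\partial_x^\alpha\partial_t^kg|\lesssim_{\alpha,k}r^{-|\alpha|-2k}\fint_{C_r}|w|$ for all $\alpha$ and $k$;
\item $\int_{C_{r/4}}|w-g|\le r^2|\sigma|(C_{r/2})$;
\item if $\sigma\ge0$, then $w\le g$ a.e. in $C_{r/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Fix $\vp\in C_c^\infty(C_{1/2})$ with $0\le\vp\le1$ and $\vp=1$ on $C_{1/3}$. For $\by\in C_{1/4}$ put
\[
g(\by)=\int\bigl[\Gamma(\bz-\by)H\vp(\bz)+2\nabla\Gamma(\bz-\by)\cdot\nabla\vp(\bz)\bigr]w(\bz)\,d\bz.
\]
Only points with $\|\bz-\by\|\ge1/12$ contribute, which gives (a). Testing $H^*w=\sigma$ against $\vp\cdot(\Gamma*f)$, for arbitrary $f\in C_c^\infty(C_{1/4})$, gives
\[
w(\by)=g(\by)-\int\vp(\bz)\Gamma(\bz-\by)\,d\sigma(\bz)\quad\text{for a.e. }\by\in C_{1/4}.
\]
This implies (c). It also implies (b), because $\int_{C_{1/4}}\Gamma(\bz-\by)\,d\by\le1$.
\end{proof}

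Taking $\sigma=0$ and $r\to\infty$, we recover Liouville's theorem: if $H^*h=0$ in $\rrn$ and $\int_{C_R}|h|$ grows at most polynomially in $R$, then $h$ is a polynomial.

The next lemma is needed only for the last assertion of Theorem \ref{thm:I}. It says that the complement of $\Omega$ has small capacity wherever $u$ is close to a positive affine function.

\begin{lemma}\label{lem:cap}
In the setting of Lemma \ref{lem:green}, suppose that $\bp\notin C_{3\rho}(\bzeta)$, and let $\ell$ be an affine function with $\ell\ge m>0$ on $C_\rho(\bzeta)$. Then
\[
m\,\Capa\bigl(\overline{C_\rho(\bzeta)}\setminus\Omega\bigr)\lesssim\rho^{-2}\int_{C_{3\rho}(\bzeta)}|u-\ell|.
\]
\end{lemma}

\begin{proof}
Let $\nu\ge0$ be supported in $K=\overline{C_\rho(\bzeta)}\setminus\Omega$, with $w=\Gamma*\nu\le1$. Then $w$ is caloric off $K$. Take a standard cut-off $\vp\in C_c^\infty(C_{3\rho}(\bzeta))$, with $0\le\vp\le1$ and $\vp=1$ on $C_{2\rho}(\bzeta)$, and set
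\[
g=(1-\vp)w\in C_0,\qquad\psi=wH\vp+2\nabla w\cdot\nabla\vp.
\]
The interior gradient estimate for $w$ gives $|\psi|\lesssim\rho^{-2}$. Since $H(\vp w)=\psi-\nu$ and $\vp w$ has compact support, we have $\int\ell\,d\nu=\int\ell\psi$ and $\vp w=\Gamma*(\nu-\psi)$. The latter identity says that $g=\Gamma*\psi$.

Now $w$ is caloric in $\Omega$, $w\le g+\vp$, and $w(\bp)=g(\bp)$. By \eqref{eq:dual} and \eqref{eq:perron},
\[
\int u\psi=w(\bp)-\int g\,d\omega\le\int\vp\,d\omega=\int(u-\ell)H\vp.
\]
Therefore $m\,\nu(K)\le\int\ell\psi\le\int(u-\ell)(H\vp-\psi)$. Take the supremum over $\nu$.
\end{proof}

\section{Blow-ups at points of mutual absolute continuity}

Let $\Omega^\pm$, $\omega^\pm$, and $E$ be as in Theorem \ref{thm:I}, without the TFCDC, and let $u^\pm$ be the Green functions. Let $E_0$ be the set of $\bxi\in E\cap\supp\omega^+$ such that
\begin{equation}\label{eq:eps}
\ve(\bxi,r):=\frac{|\omega^+-\lambda(\bxi)\omega^-|(C_r(\bxi))}{\omega^+(C_r(\bxi))}\to0\quad\text{as }r\to0
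\end{equation}
for some $\lambda(\bxi)\in(0,\infty)$, and
\begin{equation}\label{eq:lower}
\liminf_{r\to0}r^{-n-2}\omega^+(C_r(\bxi))>0.
\end{equation}
Then $\omega^+(E\setminus E_0)=0$. Indeed, \eqref{eq:eps} follows from \eqref{eq:diff} with $\mu=\omega^+$, $\nu=\omega^-$, and $\lambda=1/f$; here $f>0$ a.e. on $E$ because $\omega^+|_E\ll\omega^-|_E$. Taking instead Lebesgue measure for $\nu$ gives \eqref{eq:lower}. The poles do not belong to $\partial\Omega^+\supset E_0$, and we only consider cylinders small enough to avoid them.

For $\bxi\in E_0$ define
\[
v=v_{\bxi}=u^+-\lambda(\bxi)u^-.
\]
As $\Omega^+\cap\Omega^-=\varnothing$, Lemma \ref{lem:green} gives $v_+=u^+$ and $v_-=\lambda(\bxi)u^-$ a.e. Hence
\begin{equation}\label{eq:parts}
H^*v_+=\omega^+,\qquad H^*v_-=\lambda(\bxi)\omega^-.
\end{equation}
Apply \eqref{eq:test} to $v_+$, and use $|v_+-a_+|\le|v-a|$. Together with \eqref{eq:eps}, this gives the basic inequality
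\begin{equation}\label{eq:key}
|H^*v|(C_{r/2}(\bxi))\lesssim\ve(\bxi,r/2)\,r^{-2}\int_{C_r(\bxi)}|v-a|\quad\text{for every }a\in\R.
\end{equation}

\subsection{A polynomial blow-up}

\begin{lemma}\label{lem:poly}
For every $\bxi\in E_0$ there are $r_j\to0$ and $c_j>0$ such that $v_j=c_j\,v_{\bxi}\circ T_{\bxi,r_j}^{-1}$ converges in $L^1_{\loc}(\rrn)$ to an adjoint caloric polynomial $h$ that takes both signs.
\end{lemma}

\begin{proof}
Put $m_\pm(r)=\int_{C_r(\bxi)}v_\pm$. By \eqref{eq:test} and \eqref{eq:eps}--\eqref{eq:parts}, there are $c,r_0>0$ with $m_\pm(r)\ge c\,r^{n+4}$ for $r\le r_0$. So, with $N=2n+9$, the continuous function $r^{-N}m_+(r)m_-(r)$ tends to infinity as $r\to0$. Let $r_j$ maximize it on $[r_0/j,r_0]$. Then $r_j\to0$, and, since both $m_+$ and $m_-$ are non-decreasing,
\begin{equation}\label{eq:growth}
m_\pm(Rr_j)\le R^Nm_\pm(r_j)\quad\text{for }1\le R\le r_0/r_j.
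\end{equation}
Choose $c_j$ so that $\int_{C_1}|v_j|=1$.

Fix $R\ge1$. For large $j$ we have $\int_{C_{4R}}|v_j|\le(4R)^N$, and so $|H^*v_j|(C_{2R})\to0$ by \eqref{eq:key}. By Lemma \ref{lem:approx}, $v_j$ differs by $o(1)$ in $L^1(C_R)$ from a sequence bounded in $C^1(C_R)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges in $L^1_{\loc}$ to a function $h$. It satisfies $H^*h=0$, $\int_{C_1}|h|=1$, and $\int_{C_R}|h|\le R^N$ for $R\geq1$. Thus $h$ is a non-zero polynomial.

Let $w$ be either $(v_j)_+$ or $(v_j)_-$, with $j$ large. Then $H^*w\ge0$ in $C_4$, so Lemma \ref{lem:approx}(a),(c) and \eqref{eq:growth} give
\[
\esssup_{C_1}w\lesssim\int_{C_4}w\lesssim\int_{C_1}w\le|\{w>0\}\cap C_1|\,\esssup_{C_1}w.
\]
Since $\int_{C_1}w>0$, we get $|\{\pm v_j>0\}\cap C_1|\gtrsim1$ for both signs. If $h\ge0$, then $h>0$ a.e., and convergence in measure would force $|\{v_j<0\}\cap C_1|\to0$. The case $h\le0$ is excluded in the same way.
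\end{proof}

\begin{lemma}\label{lem:zero}
If an adjoint caloric polynomial $h$ takes both signs, there is a point $\by\in\supp H^*h_+$ with $h(\by)=0$ and $\nabla h(\by)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\nabla h=0$ on $\{h=0\}$. Then $\nabla h_+=\chi_{\{h>0\}}\nabla h$ is continuous. On each line it is piecewise equal to $\nabla h$ or to $0$, so it is locally Lipschitz, as is $h_+$. Hence $H^*h_+$ is a locally bounded function. It vanishes off the null set $\{h=0\}$, so $H^*h_+=0$, and $h_+$ is a polynomial by Liouville's theorem. This is impossible, because $h_+\not\equiv0$ vanishes on the non-empty open set $\{h<0\}$.

So there is a zero $\by$ of $h$ with $\nabla h(\by)\ne0$. As $h_+$ is not differentiable at $\by$, it is not adjoint caloric in any neighborhood of $\by$.
\end{proof}

\subsection{Flat points}

\begin{definition}
Let $\bxi\in E_0$. We say that $v_{\bxi}$ is \emph{$\eta$-flat} in $C_r(\bxi)$, with coefficients $a\in\R$ and $b\in\R^n\setminus\{0\}$, if
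\[
\fint_{C_r(\bxi)}|v_{\bxi}-a-b\cdot(x-\xi)|\le\eta\,r|b|.
\]
We call $\bxi$ a \emph{flat point} if there are vectors $b(r)\ne0$ such that, for every fixed $R>0$ and as $r\to0$,
\begin{equation}\label{eq:flat}
\fint_{C_{Rr}(\bxi)}|v_{\bxi}-b(r)\cdot(x-\xi)|=o\bigl(r|b(r)|\bigr),\qquad\frac{\log|b(r)|}{\log r}\to0.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:iter}
There are $\eta_0,\ve_0\in(0,1)$, depending only on $n$, with the following property. Suppose that $\bxi\in E_0$, that $C_{r_0}(\bxi)$ contains no pole, and that $\ve(\bxi,r)\le\ve_0$ for all $r\le r_0$. If $v_{\bxi}$ is $\eta_0$-flat in $C_{r_0}(\bxi)$, then $\bxi$ is a flat point.
\end{lemma}

\begin{proof}
Let $\bxi=\bar0$. Suppose that $v$ is $\eta$-flat in $C_r$ with coefficients $a,b$, where $r\le r_0$ and $\eta\le1$. Write $\ve=\ve(\bar0,r/2)$. Since $\fint_{C_r}|v-a|\le2r|b|$, inequality \eqref{eq:key} gives $|H^*v|(C_{r/2})\lesssim\ve r^{n+1}|b|$. Let $g$ be given by Lemma \ref{lem:approx} for $w=v-a-b\cdot x$, and put
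\[
a'=a+g(\bar0),\qquad b'=b+\nabla g(\bar0).
\]
By Lemma \ref{lem:approx}(a),(b) and Taylor's formula for $g$, there is $M=M(n)\ge1$ such that, for $0<\theta\le1/4$,
\begin{gather}
|a'-a|\le M\eta\,r|b|,\qquad|b'-b|\le M\eta|b|,\label{eq:coeff}\\
\fint_{C_{\theta r}}|v-a'-b'\cdot x|\le M\bigl(\theta^2\eta+\theta^{-n-2}\ve\bigr)r|b|.\notag
\end{gather}
Fix
\[
\theta=\frac1{4M},\qquad\eta_0=\frac1{2M},\qquad M'=2M\theta^{-n-3},\qquad\ve_0=\frac{\eta_0}{2M'}.
\]
If $\eta\le\eta_0$, then $|b|/2\le|b'|\le3|b|/2$, and $v$ is $(\eta/2+M'\ve)$-flat in $C_{\theta r}$ with coefficients $a',b'$. Also $\eta/2+M'\ve\le\eta_0$, so the step can be repeated.

Thus $v$ is $\eta_k$-flat in $C_{r_k}$, where $r_k=\theta^kr_0$, with coefficients $a_k,b_k$ and
\[
\eta_{k+1}=\eta_k/2+M'\ve(\bar0,r_k/2).
\]
By \eqref{eq:eps}, $\eta_k\to0$. By \eqref{eq:coeff}, $|b_{k+1}-b_k|=o(|b_k|)$, and hence $\log|b_k|=o(k)$. Moreover $|a_{k+1}-a_k|=o(r_k|b_k|)$ and $r_{k+1}|b_{k+1}|\le\frac12r_k|b_k|$. Summing, we see that $a_k$ has a limit $a_\infty$, and that $|a_k-a_\infty|=o(r_k|b_k|)$. Therefore
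\begin{equation}\label{eq:ainfty}
\fint_{C_{r_k}}|v-a_\infty-b_k\cdot x|=o(r_k|b_k|).
\end{equation}

In particular, $\fint_{C_r}|v-a_\infty|\to0$ as $r\to0$. If $a_\infty\ne0$, one of the sets $\{\pm v>0\}$ would have Lebesgue density zero at $\bar0$, contrary to Lemma \ref{lem:poly}. So $a_\infty=0$.

Finally, put $b(r)=b_k$ for $r_{k+1}<r\le r_k$. Given $R$, fix $m\ge0$ with $\theta^{-m}\ge R$. Then \eqref{eq:flat} follows from \eqref{eq:ainfty} at scale $r_{k-m}$, because $|b_{k-m}-b_k|=o(|b_k|)$.
\end{proof}

\begin{proposition}\label{prop:ae}
$\omega^+$-almost every point of $E_0$ is flat.
\end{proposition}

\begin{proof}
Suppose not. Splitting the non-flat points into countably many pieces, we find $r_0>0$ and a set $A\subset E_0$ of non-flat points, of positive outer $\omega^+$-measure, such that for all $\bxi,\bzeta\in A$:
\begin{enumerate}[(i)]
\item $C_{r_0}(\bzeta)$ contains no pole, and $\ve(\bzeta,r)\le\ve_0$ for $r\le r_0$;
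\item $|\lambda(\bzeta)-\lambda(\bxi)|\le\frac12\eta_0\lambda(\bxi)$, and hence $|v_{\bzeta}-v_{\bxi}|\le\frac12\eta_0|v_{\bxi}|$ a.e.
\end{enumerate}
By \eqref{eq:diff}, we can pick $\bxi\in A$ with $\omega^+(C_r(\bxi)\setminus\overline A)=o(\omega^+(C_r(\bxi)))$. Take $r_j$, $c_j$, $v_j$, and $h$ from Lemma \ref{lem:poly}, and $\by=(y,s)$ from Lemma \ref{lem:zero}. Write $T_j=T_{\bxi,r_j}$.

On any fixed cylinder and for large $j$, the measure $\mu_j=H^*(v_j)_+$ is a constant multiple of $T_j[\omega^+]$. These measures converge weakly to $H^*h_+$. In particular they are locally bounded, so the choice of $\bxi$ gives $\mu_j(C_R\setminus T_j(\overline A))\to0$ for every $R$. On the other hand, $\liminf_j\mu_j(U)>0$ for every bounded open set $U\ni\by$. So $U$ meets $T_j(\overline A)$, and hence $T_j(A)$, for large $j$. Consequently there are $\bzeta_j\in A$ with $\by_j=(y_j,s_j):=T_j(\bzeta_j)\to\by$.

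Let $b=\nabla h(\by)\ne0$. By (ii) and Taylor's formula, for small $\rho>0$,
\begin{align*}
\limsup_{j\to\infty}\fint_{C_\rho(\by_j)}\bigl|c_jv_{\bzeta_j}\circ T_j^{-1}-b\cdot(x-y_j)\bigr|
&\le\fint_{C_\rho(\by)}\Bigl(|h-b\cdot(x-y)|+\frac{\eta_0}2|h|\Bigr)\\
&\le\frac{\eta_0}2\rho|b|+O(\rho^2).
\end{align*}
Fix $\rho$ so small that the right side is less than $\eta_0\rho|b|$. Then $v_{\bzeta_j}$ is $\eta_0$-flat in $C_{\rho r_j}(\bzeta_j)$ for large $j$. By (i) and Lemma \ref{lem:iter}, $\bzeta_j$ is a flat point, which contradicts $\bzeta_j\in A$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:I}]
By Proposition \ref{prop:ae}, the flat points have full measure in $E$, for both $\omega^+$ and $\omega^-$. Fix one, translate it to $\bar0$, and put $e(r)=b(r)/|b(r)|$, $\lambda^+=1$, and $\lambda^-=\lambda(\bar0)$.

\smallskip
\noindent\emph{Tangent measures.}
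Let $w_r=(r|b(r)|)^{-1}v\circ T_{\bar0,r}^{-1}$. By \eqref{eq:flat}, $w_r-e(r)\cdot x\to0$ in $L^1_{\loc}$. By \eqref{eq:parts}, on any fixed cylinder and for small $r$,
\[
H^*(w_r)_\pm=\mu_r^\pm:=\frac{\lambda^\pm}{r^{n+1}|b(r)|}\,T_{\bar0,r}[\omega^\pm].
\]
Every sequence $r_j\to0$ has a subsequence along which $e(r_j)$ tends to a unit vector $e$. Along it,
\begin{equation}\label{eq:limit}
\mu^\pm_{r_j}\rightharpoonup H^*(e\cdot x)_\pm=\mathcal H^{n-1}|_{e^\perp}\otimes dt=:\sigma_e.
\end{equation}
Both $\sigma_e$ and $\mathcal H_p^{n+1}|_{V_e}$ are Haar measures on $V_e$, so $\sigma_e\in\mathscr F$. In particular, tangent measures exist. Any $\nu\in\Tan(\omega^\pm,\bar0)$ is the limit of $\gamma_j\mu^\pm_{r_j}$ for some $\gamma_j>0$ and $r_j\to0$, and we may assume \eqref{eq:limit}. Testing against a function with positive $\sigma_e$-integral shows that $\gamma_j$ has a finite limit $\gamma$. Hence $\nu=\gamma\sigma_e$, and $\gamma>0$ because $\nu\ne0$.

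\smallskip
\noindent\emph{Dimension.}
Since $\sigma_e(\partial C_1)=0$ and $\sigma_e(C_1)$ does not depend on $e$, \eqref{eq:limit} shows that $\mu_r^\pm(C_1)$ tends to a positive constant. By the second part of \eqref{eq:flat},
\[
\omega^\pm(C_r(\bxi))=r^{n+1+o(1)}\quad\text{at every flat point }\bxi.
\]
If $s>n+1$, the $5r$-covering lemma then shows that the set of flat points has finite $\mathcal H^s_p$-measure. If $s<n+1$, any set of full $\omega^\pm|_E$-measure has a subset of positive outer measure on which $\omega^\pm(C_r(\bxi))\le r^s$ for all $r$ below a fixed threshold. Such a subset has positive $\mathcal H_p^s$-measure. Thus $\dim_{\mathcal H_p}\omega^\pm|_E=n+1$.

\smallskip
\noindent\emph{Flatness of the boundaries.}
Fix $0<\eta<1/2$, write $b=b(r)$ and $e=e(r)$, and let
\[
A_r^\pm=\{\bx\in C_{2r}:\pm e\cdot x>\eta r\}.
\]
We have $\pm v\le0$ a.e. outside $\Omega^\pm$. So Chebyshev's inequality and \eqref{eq:flat} give
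\begin{equation}\label{eq:volume}
|A_r^\pm\setminus\Omega^\pm|\le\frac1{\eta r|b|}\int_{C_{2r}}|v-b\cdot x|=o(r^{n+2}).
\end{equation}
In particular, $T_{\min}<0<T_{\max}$ for both sets.

Now assume the TFCDC. We claim that $A_r^+\subset\Omega^+$ for small $r$. The convex set $A_r^+$ meets $\Omega^+$ by \eqref{eq:volume}, so otherwise it contains a point $\bzeta\in\partial\Omega^+$. Let $\rho=\eta r/3$ and $\ell=b\cdot x$. Then $\ell\ge\rho|b|$ on $C_\rho(\bzeta)$. On $C_{3\rho}(\bzeta)\subset C_{3r}$ we have $\ell>0$, and so $|u^+-\ell|=|v_+-\ell_+|\le|v-\ell|$. Since $E^*(\bzeta;\rho^2/n)\subset C_\rho(\bzeta)$, the TFCDC, Lemma \ref{lem:cap}, and \eqref{eq:flat} yield
\[
c\,\rho^{n+1}|b|\lesssim\rho|b|\,\Capa\bigl(\overline{C_\rho(\bzeta)}\setminus\Omega^+\bigr)\lesssim\rho^{-2}\int_{C_{3r}}|v-\ell|=o(r^{n+1}|b|).
\]
This is impossible for small $r$, which proves the claim. Likewise $A_r^-\subset\Omega^-$, using $u^-=v_-/\lambda^-$ and $\ell=-b\cdot x/\lambda^-$.

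As $\Omega^+$ and $\Omega^-$ are open and disjoint, neither boundary meets $A_r^+\cup A_r^-$. So $\partial\Omega^\pm\cap C_r$ lies within $\eta r$ of $V_e$. Conversely, if $(x,t)\in V_e\cap C_r$, the segment with endpoints $(x\pm2\eta re,t)\in A_r^\pm$ meets both boundaries. Hence $\Theta^{\mathscr F_\Sigma}_{\partial\Omega^\pm}(\bar0,r)\le2\eta$ for small $r$, and $\eta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
Estimate \eqref{eq:volume} does not use the TFCDC. Letting $\eta\to0$ in it shows that both open sets have lower Lebesgue density at least $1/2$, with respect to cylinders, at every flat point. If $E$ had positive measure, Proposition \ref{prop:ae} would give a point that is flat both for the first and second sets and for the first and third. Three disjoint sets would then have lower density at least $1/2$ at the same point, which is absurd.
\end{proof}

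\end{document}
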